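\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tls}{t_{\mathrm{LS}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{The Aldous chain on cladograms mixes uniformly in order $n^2$ steps, and caterpillars are slowest}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Aldous chain moves on binary trees with $n$ labelled leaves by regrafting a random leaf onto a random edge. F\'eray and Teyssier proved that its total variation mixing time has order $n^2$. We prove the same for the uniform ($L^\infty$) distance, and we find the exact constant: after $cn^2$ steps this distance converges to an explicit series $\Phi(c)$. Caterpillars are asymptotically the worst starting trees, because of a sharp inequality for the subtree densities of a binary tree. We also treat arbitrary leaf selection probabilities $r_1\le\dots\le r_n$. The mixing, uniform mixing, relaxation and log-Sobolev times then all have order $\sum_{i\ge4}1/r_i$.
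\end{abstract}

\section{Introduction}

\subsection{Background}
The speed at which a Markov chain reaches equilibrium depends on the distance used to measure it; see \cite{LP} for the general theory. Total variation controls probabilities up to an additive error. The uniform distance controls the probability of every state up to a relative error, and it can take much longer to become small.

Aldous \cite{Ald} introduced his chain on cladograms in 2000 and placed its total variation mixing time between the orders $n^2$ and $n^3$. Schweinsberg \cite{Sch} showed that the relaxation time has order $n^2$, and continuum limits were constructed in \cite{LMW,FPRW23}. Recently F\'eray and Teyssier \cite{FT} proved Aldous' conjecture that the mixing time has order $n^2$, with the upper bound $4n^2$. Since there are $e^{\Theta(n\log n)}$ cladograms, the standard comparisons turn these results into a bound $O(n^3\log n)$ on the uniform mixing time. In this paper we determine that time up to a factor $1+o(1)$.

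\subsection{The model}
For a set $A$ of $k\ge3$ labels, let $\cC_A$ be the set of \emph{cladograms} on $A$: unrooted, non-plane binary trees whose leaves are labelled bijectively by $A$. There are $(2k-5)!!$ of them, each with $2k-3$ edges. Let $n\ge6$, write $\cC_n=\cC_{[n]}$, and let $\pi_n$ be the uniform measure on $\cC_n$. The restriction $x|_A$ is the subtree of $x$ spanned by the leaves in $A$, with vertices of degree two suppressed. Restrictions of a uniform cladogram are uniform.

Let $\Pi_i$ be the kernel that detaches leaf $i$ and grafts it onto a uniform edge of the remaining tree. For a probability vector $r$ with positive entries, set
\[
P=\sum_{i=1}^n r_i\Pi_i,\qquad h_t(x,y)=\frac{P^t(x,y)}{\pi_n(y)}.
\]
The \emph{Aldous chain} is the case $r_i=1/n$.

A \emph{shape} is a cladogram without its labels. A shape is a \emph{caterpillar} if its internal vertices form a path. The only other shape with six leaves is the \emph{snowflake}, which has three cherries around one vertex. Let $d_k(x)$ be the law of the shape of $x|_A$, where $A$ is a uniform $k$-subset of $[n]$. Let $\sigma(x)$ be the mass that $d_6(x)$ gives to the snowflake.

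\subsection{Main results}
All $L^p$ norms refer to $\pi_n$. Define
\[
\mathrm d_{\mathrm{TV}}(t)=\max_x\tfrac12\|h_t(x,\cdot)-1\|_1,\qquad
\mathrm d_\infty(t)=\max_{x,y}|h_t(x,y)-1|.
\]
Let $\tmix$ be the first time with $\mathrm d_{\mathrm{TV}}(t)\le1/4$, and $t_\infty(\varepsilon)$ the first time with $\mathrm d_\infty(t)\le\varepsilon$. For $j\ge k\ge4$ put
\[
\lambda_j=\frac{j(2j-5)}2,\qquad
\omega_k=\frac{8\,(2k-5)!!}{k!},\qquad
\alpha_{j,k}=(-1)^{j-k}\frac{(2j-\frac52)\,\Gamma(j+k-\frac52)}{\Gamma(k-\frac32)\,k!\,(j-k)!},
\]
and for $c>0$ put
\begin{equation}\label{eq:Phi}
\Phi(c)=\sum_{j\ge6}e^{-\lambda_jc}\sum_{k=6}^j\alpha_{j,k}(\omega_k-1).
\end{equation}

\begin{theorem}\label{thm:main}
Consider the Aldous chain, and let $t_n/n^2\to c\in(0,\infty)$. Then $\mathrm d_\infty(t_n)\to\Phi(c)$. The function $\Phi$ is a decreasing bijection of $(0,\infty)$, so for every $\varepsilon>0$,
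\[
t_\infty(\varepsilon)\sim\Phi^{-1}(\varepsilon)\,n^2 .
\]
Moreover, starting trees $x_n\in\cC_n$ satisfy $\max_y|h_{t_n}(x_n,y)-1|\to\Phi(c)$ if and only if $\sigma(x_n)\to0$. In particular, caterpillars are asymptotically worst at every time $c$.
\end{theorem}

The series begins with $\frac{46189}{2048}e^{-21c}$, and numerically $\Phi^{-1}(1/4)\approx0.218$. By \eqref{eq:psd} below, the worst-case $L^2$ distance converges to $\sqrt{\Phi(2c)}$. It follows that $\limsup\tmix/n^2\le\frac12\Phi^{-1}(1/4)\approx0.109$, to be compared with the constant $4$ of \cite{FT}.

The closed form comes from an extremal inequality. For functions on shapes with $k$ leaves, define
\[
\langle v,v'\rangle=\sum_s v(s)v'(s)\,|\Aut s|,\qquad\|v\|^2=\langle v,v\rangle .
\]
Thus $\|d_k(x)\|^2/k!$ is the probability that two independent ordered samples of $k$ leaves of $x$ induce the same cladogram on $[k]$. A caterpillar with at least four leaves has $8$ automorphisms, while other shapes can have exponentially many.

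\begin{theorem}\label{thm:ext}
For each fixed $k\ge4$, we have $\max_{x\in\cC_n}\|d_k(x)\|^2\to8$ as $n\to\infty$.
\end{theorem}

Our last theorem removes the assumption that leaves are selected uniformly. Let $\cE(f)=\bbE_{\pi_n}[f\,(I-P)f]$. The relaxation time $\trel$ and the log-Sobolev time $\tls$ are the suprema of $\Var(f)/\cE(f)$ and $\mathrm{Ent}(f^2)/\cE(f)$ over nonconstant $f$.

\begin{theorem}\label{thm:weights}
There is an absolute constant $C$ such that, for all $n\ge6$ and all selection probabilities $0<r_1\le\dots\le r_n$, each of $\trel$, $\tmix$, $t_\infty(1/4)$ and $\tls$ lies between $H/C$ and $CH$, where
\[
H=\sum_{i=4}^n\frac1{r_i}.
\]
\end{theorem}

For the Aldous chain $H=n(n-3)$. We recover the theorem of \cite{FT}, and we see that the log-Sobolev constant has order $n^{-2}$. Since $H\ge(n-3)^2$ by the Cauchy--Schwarz inequality, no choice of $r$ improves on the order $n^2$.

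\subsection{Proof strategy and discussion}
In Section~\ref{s:tokens} we write $P^t(x,\cdot)$ exactly as a mixture of uniform measures, each conditioned to contain a relabelled subtree of $x$. The subtree and its labels are described by tokens that move on $[n]$ and occasionally die. This handles the evolution of the labels, which is the obstacle described in \cite[Section 1.4]{FT}. When only $k$ well-mixed tokens remain, $h_t(x,x)$ is a multiple of $\|d_k(x)\|^2$. We maximize this quantity in Section~\ref{s:ext}, and conclude in Section~\ref{s:analysis}.

Several ingredients have precedents. Lemma~\ref{lem:step} is a labelled form of the commutation relation used by Fulman \cite{Ful} and by F\'eray and Rivera-L\'opez \cite{FRL}; the latter paper covers unlabelled cladograms. Related constructions are the duality in \cite{LMW} and the label swapping in \cite{FPRW20}. Mixtures over a death process go back to Tavar\'e \cite{Tav} and Ethier and Griffiths \cite{EG}. For Poisson--Dirichlet diffusions, see \cite{GRSZ} for such a mixture and \cite{FSWX} for a log-Sobolev inequality deduced from a density bound. Extremal densities of a single subtree were studied by Czabarka, Sz\'ekely and Wagner \cite{CSW}, and the constant $3/7$ below is their inducibility of the balanced four-leaf tree.

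Theorem~\ref{thm:ext} is delicate because its rooted analogue is false. For rooted trees and $k=4$, caterpillars give $2$, whereas large complete binary trees give $104/49$. Much of Section~\ref{s:ext} consists in absorbing this excess.

One would also like to know that caterpillars are worst in total variation at every time $cn^2$. We prove this only for large $c$ (Proposition~\ref{prop:TV}), and leave the remaining range open.

\section{A token process that records the initial tree}\label{s:tokens}

\subsection{Partially specified cladograms}
The operator $\Pi_i$ is conditional expectation under $\pi_n$ given the restriction to $[n]\setminus\{i\}$. It is therefore an orthogonal projection. Hence $P$ is symmetric and positive semidefinite, and so is the matrix $h_t-1$. This gives
\begin{equation}\label{eq:psd}
\mathrm d_\infty(t)=\max_xh_t(x,x)-1,\qquad\|h_t(x,\cdot)-1\|_2^2=h_{2t}(x,x)-1 .
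\end{equation}

For $A\subseteq[n]$ of size $k\ge3$ and $\tau\in\cC_A$, let
\[
e_\tau(y)=(2k-5)!!\;\one\{y|_A=\tau\}.
\]
This is a probability density with respect to $\pi_n$, equal to $1$ when $k=3$. Write $\tau\setminus i$ for $\tau$ with leaf $i$ deleted, and $\tau^{i\to j}$ for $\tau$ with label $i$ replaced by $j$.

\begin{lemma}\label{lem:step}
If $i\notin A$ then $\Pi_ie_\tau=e_\tau$. If $i\in A$ and $k\ge4$, then
\[
\Pi_ie_\tau=\frac{2k-5}{2n-5}\,e_{\tau\setminus i}+\frac2{2n-5}\sum_{j\notin A}e_{\tau^{i\to j}} .
\]
\end{lemma}
\begin{proof}
The first claim is immediate. For the second, fix $y$ and let $z=y\setminus i$. Both sides vanish at $y$ unless $z|_{A\setminus\{i\}}=\tau\setminus i$, so assume this equality.

In $\tau$, leaf $i$ is grafted onto an edge of $\tau\setminus i$, and this edge corresponds to a path in $z$. Grafting $i$ onto an edge of $z$ produces the restriction $\tau$ exactly when that edge lies on the path, or in a subtree hanging from an interior vertex of the path. If these subtrees have $\ell$ leaves in total, there are $2\ell+1$ such edges. Thus $\Pi_ie_\tau(y)=(2k-5)!!\,(2\ell+1)/(2n-5)$. The $\ell$ leaves are precisely the labels $j\notin A$ with $e_{\tau^{i\to j}}(y)\ne0$, so the right side has the same value.
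\end{proof}

\subsection{Definition of the token process}
A state of the process is an injection $\varphi\colon B\to[n]$ with $B\subseteq[n]$. We say that token $b\in B$ occupies site $\varphi(b)$. Initially $\varphi_0$ is the identity of $[n]$.

At each step, select site $i$ with probability $r_i$. Nothing happens if $i$ is empty or if $|B|=3$. Otherwise, with $k=|B|$, the token at $i$ dies with probability $(2k-5)/(2n-5)$, and it moves to any given empty site with probability $2/(2n-5)$. These probabilities sum to one. Write $\varphi_t\colon B_t\to[n]$ for the state at time $t$, and $K_t=|B_t|$.

Since $P$ is symmetric, $h_t(x,\cdot)=P^te_x$. Lemma~\ref{lem:step} and induction on $t$ give
\begin{equation}\label{eq:dual}
h_t(x,y)=\bbE\Big[(2K_t-5)!!\;\one\big\{y|_{\varphi_t(B_t)}=\varphi_t(x|_{B_t})\big\}\Big],
\end{equation}
where $\varphi_t$ acts on a cladogram by relabelling its leaves.

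\subsection{Bounding the number of tokens}
Let $r$ and $H$ be as in Theorem~\ref{thm:weights}. Call an integer \emph{dyadic} if it belongs to $\{4,8,16,\dots\}$.

\begin{lemma}\label{lem:tail}
For dyadic $k$ and $t\ge0$, we have $\bbP(K_t\ge k)\le81^ke^{-k^2t/(64H)}$.
\end{lemma}
\begin{proof}
We may assume $k\le n$. Call a site $i$ \emph{fast} if $i>3k/4$. For such a site, $H\ge(i-3)/r_i\ge k/(4r_i)$, so $\theta=k/(16H)$ satisfies $\theta\le r_i/4$. Put $g_i=(1-\theta/r_i)^{-1}$ for fast sites and $g_i=1$ for the others. Then
\[
1\le g_i\le\tfrac43,\qquad\sum_i(g_i-1)\le\tfrac43\theta H=\tfrac k{12}.
\]
For a set $U$ of occupied sites, let $V(U)=\prod_{i\in U}2g_i$. Suppose that $|U|=\ell\ge k$. If site $i\in U$ is selected, then $V$ is multiplied on average by
\[
\frac1{g_i}\cdot\frac{2\sum_{j\notin U}g_j+\frac12(2\ell-5)}{2n-5}\le\frac1{g_i},
\]
because $k/6\le(2\ell-5)/2$. At least $k/4$ occupied sites are fast, and each of them has $r_i(1-1/g_i)=\theta$. So one step multiplies $V$ on average by at most $1-\beta_k\le e^{-\beta_k}$, where $\beta_k=k^2/(64H)$.

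Let $T_k$ be the number of steps taken while $k\le K_t<2k$. We always have $V\ge1$, and $V\le9^k$ at the start of this phase. By optional stopping, the expectation of $e^{\beta_kT_k}$ given the earlier phases is at most $9^k$. For dyadic $k'\ge k$, Jensen's inequality then bounds the conditional expectation of $e^{\beta_kT_{k'}}$ by $9^{k^2/k'}$. Multiplying these bounds gives $\bbE\exp(\beta_k\sum_{k'\ge k}T_{k'})\le81^k$. Since $K_t\ge k$ means that $\sum_{k'\ge k}T_{k'}>t$, Markov's inequality finishes the proof.
\end{proof}

We have $(2\ell-5)!!\le(4k)^{2k}$ for $\ell<2k$. So for dyadic $M$,
\begin{equation}\label{eq:UI}
\bbE\big[(2K_t-5)!!\;\one\{K_t\ge M\}\big]\le\sum_{k\ge M\text{ dyadic}}(36k)^{2k}e^{-k^2t/(64H)}.
\end{equation}

\section{An extremal property of caterpillars}\label{s:ext}

\subsection{Samples from mass trees}\label{s:mass}
A \emph{mass tree} is a finite binary tree whose edges are segments, with a probability measure that has constant density on each edge. It is \emph{rooted} if one of its leaves is distinguished. To form a \emph{$k$-sample}, draw $k$ independent points and graft a new leaf at each. Then keep the subtree spanned by the new leaves, and by the root if there is one, and suppress vertices of degree two.

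\begin{proposition}\label{prop:ext}
For $k\ge4$, the law $v$ of the shape of a $k$-sample from an unrooted mass tree satisfies $\|v\|^2\le8$. A $6$-sample is a snowflake with probability at most $9/35$.
\end{proposition}

We use the same norm for rooted shapes. The root is not counted as a leaf, and automorphisms fix it. Let $\cV_k$ be the convex hull of the laws of the shapes of rooted $k$-samples, and let $R_k=\sup_{v\in\cV_k}\|v\|^2$. Clearly $R_1=1$ and $R_2=R_3=2$. The \emph{size} of a branch at a vertex is its number of leaves.

\paragraph*{Branches.} Each internal vertex of a sample sits either at a branch point of the mass tree or at a sampled point. In the second case, one of its branches is the leaf grafted at that point. Given the location of the vertex and the allocation of the sampled points to its branches, those branches that avoid the root are independent rooted samples. We call this the \emph{branching property}.

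\paragraph*{Cutting.} Suppose that each shape in some family is cut into $d\in\{2,3\}$ rooted pieces, at a vertex or edge preserved by all its automorphisms, and that the pieces determine the shape. List the pieces in uniform random order. Let $D(s_1,\dots,s_d)$ be the probability that the sample is in the family and yields this list. The contribution of the family to $\|v\|^2$ is
\begin{equation}\label{eq:cut}
d!\sum_{s_1,\dots,s_d}D(s_1,\dots,s_d)^2\prod_i|\Aut s_i| .
\end{equation}
Indeed, if $\kappa$ permutations of the pieces of $s$ preserve their shapes, then $|\Aut s|=\kappa\prod_i|\Aut s_i|$, and $s$ yields $d!/\kappa$ lists, each of probability $\kappa v(s)/d!$.

Suppose the cut is at a vertex, and the list has sizes $\ba=(a_1,\dots,a_d)$ with probability $\mu(\ba)$. By the branching property and convexity of the norm, the lists with these sizes contribute at most
\begin{equation}\label{eq:cut2}
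d!\,\mu(\ba)^2\prod_iR_{a_i}.
\end{equation}

\paragraph*{Forks.} A \emph{$j$-fork} is an unordered pair of branches at one vertex, of sizes $2$ and $j$, neither of which contains the root. Let $N_j$ be the expected number of $j$-forks in the sample.

\begin{lemma}\label{lem:forks}
For rooted samples with $k=6$, and for unrooted samples with $k\ge8$,
\[
N_2^2\le\frac{3(k-3)}{8(k-4)}N_1N_3,\qquad
N_3^2\le\frac{8(k-4)}{3(k-5)}N_2N_4,\qquad
N_2^3\le\frac{3(k-3)^2}{8(k-4)(k-5)}N_1^2N_4 .
\]
\end{lemma}
\begin{proof}
Let $g_j=\sum p_1^2p_2^jp_0^{k-2-j}$. The sum runs over branch points of the mass tree and over ordered pairs of their branches avoiding the root; $p_1,p_2$ are the masses of these two branches and $p_0$ is the mass of the third. Put $M_j=k!/(2\,j!\,(k-2-j)!)$. Here $2$-forks and $3$-forks cannot sit at sampled points, so
\[
N_1\ge M_1g_1,\qquad2N_2=M_2g_2,\qquad N_3=M_3g_3,\qquad N_4\ge M_4g_4 .
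\]
The Cauchy--Schwarz inequality gives $g_j^2\le g_{j-1}g_{j+1}$. This proves the first two bounds, and together they imply the third.
\end{proof}

\subsection{Rooted samples}
The \emph{split} of a rooted shape is the pair of sizes of the two branches at the neighbour of the root. There are three rooted shapes with five leaves: the caterpillar, the shape containing a $2$-fork, and the shape with split $\{2,3\}$. They have $2$, $8$ and $4$ automorphisms, and we write their probabilities as $v_0,v_1,v_2$. For four leaves we use the same notation with $v_2=0$. In both cases $\|v\|^2=2v_0^2+8v_1^2+4v_2^2$.

We shall twice use the inequality
\begin{equation}\label{eq:rect}
(1-v_1-v_2)^2+4.36\,v_1^2+2v_2^2\le1\qquad(0\le v_1\le0.37,\ \ 0\le v_2\le0.4).
\end{equation}
The left side is convex, so it suffices to check the four corners. Set $R=104/49$.

\begin{lemma}\label{lem:rooted}
If $k\in\{4,5\}$ and $v\in\cV_k$, then $\|v\|^2\le2+\frac23v_1^2\le R$. If $k\ge6$, then $R_k\le2$.
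\end{lemma}
\begin{proof}
Let $\mu_a=\mu_{k-a}$ be the probability that the split, in uniform random order, is $(a,k-a)$. Put
\[
f_a=\tfrac12\sum\big(p_1^ap_2^{k-a}+p_2^ap_1^{k-a}\big),
\]
summed over branch points, where $p_1,p_2$ are the masses of the two branches avoiding the root. Then $\mu_a\ge\binom kaf_a$, with equality for $2\le a\le k-2$. The sequence $(f_a)$ is log-convex and symmetric, so it is nonincreasing for $a\le k/2$.

\emph{Four and five leaves.} For $k=4$ we get $v_1=6f_2$ and $v_0\ge8f_2$, so $v_1\le\frac34v_0$. The same holds for $k=5$, by conditioning on the split $\{1,4\}$. For $k=5$ we also have $v_2=20f_2$ and $v_0+v_1\ge10f_2$, so $v_2\le2(v_0+v_1)$. These linear inequalities pass to $\cV_k$, and they give
\[
2v_0^2+\tfrac{22}3v_1^2+4v_2^2\le2(v_0+v_1)^2+4v_2^2\le2 .
\]
Since $v_1\le3/7$, the first claim follows.

\emph{The induction step.} Let $k\ge6$, and assume $R_a\le R$ for all $a<k$. By convexity it suffices to treat the law $v$ of a single rooted sample. Let $w=\mu_1+\mu_{k-1}$, and let $v'\in\cV_{k-1}$ be the law of the larger branch given the split $\{1,k-1\}$. By \eqref{eq:cut} and \eqref{eq:cut2},
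\begin{equation}\label{eq:rec}
\|v\|^2\le w^2\|v'\|^2+Q,\qquad Q=2\sum_{a=2}^{k-2}\mu_a^2R_aR_{k-a}.
\end{equation}
Now $1-w^2$ is the sum of $\mu_i\mu_j$ over ordered pairs $(i,j)\notin\{1,k-1\}^2$. Hence $1-w^2\ge\sum_{a=2}^{k-2}S_a$, where
\begin{align*}
S_2&=\mu_2^2+2\mu_1\mu_3+2\mu_1\mu_2+\mu_2\mu_3+\mu_1\mu_4,\\
S_a&=\mu_a^2+2\mu_{a-1}\mu_{a+1}+2\mu_{a-2}\mu_{a+2}+(\mu_{a-1}+\mu_{a+1})\mu_a+\mu_{a-2}\mu_{a+1}+\mu_{a-1}\mu_{a+2}
\end{align*}
for $3\le a\le k-3$, and $S_{k-2}$ is the mirror image of $S_2$. When $k=6$ we omit the term $2\mu_1\mu_5$ from $S_3$. No ordered pair is used twice.

With $b=k-a$, log-convexity gives $\mu_{a-1}\mu_{a+1}\ge\rho\mu_a^2$ and $\mu_{a-2}\mu_{a+2}\ge\rho'\mu_a^2$, where
\[
\rho=\frac{ab}{(a+1)(b+1)},\qquad\rho'=\rho\,\frac{(a-1)(b-1)}{(a+2)(b+2)} .
\]
It also gives $\mu_1\mu_4\ge\frac{k-3}{2(k-1)}\mu_2\mu_3\ge0.3\,\mu_2\mu_3$. The arithmetic--geometric mean inequality now yields
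\begin{align*}
S_2&\ge\big(1+2\rho+2\sqrt{2.6\rho}\big)\mu_2^2\ge4.42\,\mu_2^2&&\big(\rho\ge\tfrac8{15}\big),\\
S_a&\ge\big(1+2\rho+2\rho'+2\sqrt\rho+2\sqrt{\rho\rho'}\big)\mu_a^2\ge4.52\,\mu_a^2&&\big(k\ge7,\ \rho\ge\tfrac35,\ \rho'\ge\tfrac3{25}\big),\\
S_3&\ge\big(1+2\rho+2\sqrt\rho+2\sqrt{\rho\rho'}\big)\mu_3^2\ge4.07\,\mu_3^2&&\big(k=6,\ \rho=\tfrac9{16},\ \rho'=\tfrac9{100}\big).
\end{align*}
We have $2R<4.25$, $R^2<4.51$ and $R_3^2=4$. Therefore $Q\le2(1-w^2)$ for $k\ge7$, and $Q\le1.97(1-w^2)$ for $k=6$. By \eqref{eq:rec} and induction, it remains to prove $R_6\le2$.

\emph{Six leaves.} If $w\le0.4$, then $\|v\|^2\le Rw^2+1.97(1-w^2)\le2$.

Suppose $0.4\le w\le0.96$. Since $\mu_3\le\frac43\mu_2$, we have $Q\le8R\mu_2^2+8\mu_3^2\le2R(1-w)^2$. So $\|v\|^2\le R(w^2+2(1-w)^2)$. This is convex in $w$ and less than $2$ at both endpoints.

Suppose $w\ge0.96$. A $4$-fork requires the split $\{2,4\}$, so $N_4\le0.04$. The total number of $1$-forks and $2$-forks is one, except that it is two for the split $\{3,3\}$. So $N_1+N_2\le1.04$. If $N_2\ge0.35$, Lemma~\ref{lem:forks} would give $0.35^3\le\frac{27}{16}\cdot0.69^2\cdot0.04$, which is false. Thus $N_2<0.35$, and then $N_3\le0.28$ by the same lemma. Hence $v_1'\le N_2/w\le0.37$ and $v_2'\le N_3/w\le0.4$. By \eqref{eq:rect} we get $\|v'\|^2\le2$, and \eqref{eq:rec} gives $\|v\|^2\le2$.
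\end{proof}

\subsection{Unrooted samples}
Fix an unrooted mass tree and $k\ge7$, and put $m=\lfloor k/2\rfloor$. Call a shape \emph{central} if it has two disjoint branches of size $m$, its \emph{halves}. They are joined by an edge if $k$ is even, and meet at a vertex carrying the remaining leaf if $k$ is odd. A noncentral shape has a unique vertex whose three branches all have size less than $k/2$, and these sizes are at least $2$. Call such a triple of sizes \emph{noncentral}. Let $w$ be the probability that the sample is central, and let $\eta=1-w$.

For a triple $\ba=(a,b,c)$ of positive integers with sum $k$, let $6\mu(\ba)$ be the expected number of internal vertices of the sample, counted with an ordering of their branches, that have sizes $\ba$. Then $\mu$ is symmetric and
\[
\mu(\ba)\ge\binom k{a,b,c}f(\ba),\qquad f(\ba)=\frac16\sum p_1^ap_2^bp_3^c,
\]
where the sum is over branch points and orderings of their three masses. Equality holds if $a,b,c\ge2$. For such triples, Muirhead's inequality and the Cauchy--Schwarz inequality give respectively
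\begin{gather}
\mu(a+1,b-1,c)\ge\frac b{a+1}\,\mu(a,b,c)\qquad\text{if }a\ge b,\label{eq:move}\\
\mu(a,b+1,c-1)\,\mu(a,b-1,c+1)\ge\frac{bc}{(b+1)(c+1)}\,\mu(a,b,c)^2.\label{eq:lc}
\end{gather}

\begin{lemma}\label{lem:noncentral}
For $k\ge8$, noncentral shapes contribute at most $7.65(1-w^2)$ to $\|v\|^2$. For $8\le k\le11$, they also contribute at most $20\eta^2$.
\end{lemma}
\begin{proof}
The values of $\mu$ on noncentral triples sum to $\eta$. By \eqref{eq:cut2}, the contribution is at most $6\sum\mu(\ba)^2R_aR_bR_c$, summed over these triples. Since $6R^3/7.5<7.65$, the first claim follows if
\begin{equation}\label{eq:75}
1+w\ge7.5\,\mu(\ba)\qquad\text{for every noncentral }\ba .
\end{equation}
Count the vertices whose branches all have size at most $k/2$. This shows that $1+w$ is the sum of $\mu$ over the triples with entries at most $k/2$, where for odd $k$ the permutations of $(m,m,1)$ are counted twice. We bound this sum from below using the permutations of $\ba$ and of a few nearby triples. Each triple used below has entries at most $k/2$. A repeated entry of $\ba$ is at least $3$, because $k\ge8$.

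\emph{Three distinct entries $a>b>c$.} The permutations of $\ba$ give $6\mu(\ba)$. One of $(a,b+1,c-1)$ and $(a,b-1,c+1)$ is not a permutation of $\ba$ and has value at least $\mu(\ba)/2$. This follows from \eqref{eq:move} if $b=c+1$, and from \eqref{eq:lc} otherwise. That triple has at least three permutations, which proves \eqref{eq:75}.

\emph{The case $\ba=(a,a,c)$ with $|c-a|\ge2$.} By \eqref{eq:move}, adding $(a+1,a-1,c)$ gives the factor $3+6a/(a+1)\ge7.5$.

\emph{The case $\ba=(a,a,a\pm1)$.} Add $(a+1,a-1,a\pm1)$, which has three permutations and value at least $\frac34\mu(\ba)$. Add also $(a,a-1,a+2)$ or $(a+1,a,a-2)$, according to the sign; it has six permutations and value at least $\frac12\mu(\ba)$. The factor is at least $3+\frac94+3$.

\emph{The case $\ba=(a,a,a)$.} By \eqref{eq:move}, the triples $(a+1,a,a-1)$, $(a+1,a+1,a-2)$ and $(a+2,a-1,a-1)$, with their permutations, give factors of at least
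\[
\frac{6a}{a+1},\qquad\frac{3a(a-1)}{(a+1)^2},\qquad\frac{3a^2}{(a+1)(a+2)} .
\]
For $a\ge4$ we use all three, and the total is at least $1+4.8+1.44+1.6$. For $a=3$ we use the first two. The second is then $(4,4,1)$, which counts twice, so the total is at least $1+4.5+2.25$. This proves \eqref{eq:75}.

Now let $8\le k\le11$. If $\ba\ne(3,3,3)$, then $\mu(\ba)\le\eta/3$, so $6\mu(\ba)R_aR_bR_c\le2R^3\eta\le20\eta$. If $\ba=(3,3,3)$, comparison with $(4,3,2)$ gives $\mu(\ba)\le\eta/5.5$, so $6\mu(\ba)R_3^3\le9\eta$. Multiplying by $\mu(\ba)$ and summing gives the second claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
For $k=4$ and $k=5$, the caterpillar is the only shape.

For $k=7$ there is one other shape, with $16$ automorphisms and probability $q=3\mu(3,2,2)$. By \eqref{eq:move}, $1-q=3\mu(3,3,1)\ge\frac23q$. So $q\le3/5$ and $\|v\|^2=8(1-q)^2+16q^2\le8$.

Deleting a uniform leaf from that shape gives a snowflake with probability $3/7$. So a $6$-sample is a snowflake with probability $q'=3q/7\le9/35$. The snowflake has $48$ automorphisms, so for $k=6$,
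\begin{equation}\label{eq:six}
\|v\|^2=8-16q'+56q'^2\le8-\tfrac85q' .
\end{equation}

Let $k\ge8$. Let $D(s,s')$ be the probability that the sample is central and that its halves, in random order, are $s$ and $s'$. The matrix $D$ is symmetric; write $\bar D(s)$ for its row sums. Apply the branching property at the vertex to which the second half is attached. It shows that $D(s,\cdot)\in\bar D(s)\cV_m$, and summing over $s$ gives $\bar D\in w\cV_m$. By \eqref{eq:cut}, the central shapes contribute
\begin{equation}\label{eq:central}
W=2\sum_s|\Aut s|\,\|D(s,\cdot)\|^2\le2R_m\|\bar D\|^2\le2R_m^2w^2 .
\end{equation}
If $k\ge12$, then $W\le8w^2$ by Lemma~\ref{lem:rooted}, and Lemma~\ref{lem:noncentral} completes the proof.

Let $8\le k\le11$, so that $W\le9.01w^2$. If $w\le0.5$, then
\[
\|v\|^2\le9.01w^2+7.65(1-w^2)\le8 .
\]
If $0.5\le w\le0.93$, then $\|v\|^2\le9.01w^2+20(1-w)^2\le8$, by checking the endpoints.

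It remains to treat $\eta\le0.07$, and it suffices to show that $W\le8w^2$. Write $\bar D=w\,(u_0,u_1,u_2)$ in the coordinates of Lemma~\ref{lem:rooted}, and let $s_1$ be the rooted shape with $m$ leaves that contains a $2$-fork. That lemma gives
\[
\|D(s,\cdot)\|^2\le2\bar D(s)^2+\tfrac23D(s,s_1)^2,\qquad\|D(\cdot,s_1)\|^2\le R\,(wu_1)^2 .
\]
Substituting in the definition of $W$, we obtain
\[
W\le4\|\bar D\|^2+\tfrac43R\,w^2u_1^2\le8w^2\big(u_0^2+4.36\,u_1^2+2u_2^2\big).
\]
Also $2wu_1\le N_2$ and $2wu_2\le N_3$. By \eqref{eq:rect}, it is enough to prove $N_2\le0.6$ and $N_3\le0.6$.

The $1$-forks and $2$-forks of a shape span pairwise disjoint sets of three or four leaves. There are thus at most three of them. In a central shape there are at most two, since each lies within a half. Hence $N_1+N_2\le2.07$.

If $k\in\{8,9\}$, then $3$-forks occur only at a noncentral triple, and a shape has at most two. So $N_3\le2\eta\le0.14$, and Lemma~\ref{lem:forks} gives $N_2^2\le\frac{15}{32}\cdot2.07\cdot0.14<0.6^2$.

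If $k\in\{10,11\}$, then $N_4\le0.14$ for the same reason. If $N_2\ge0.6$, Lemma~\ref{lem:forks} would give $0.6^3\le\frac{49}{80}\cdot1.47^2\cdot0.14$, which is false. So $N_2<0.6$, and then $N_3^2\le3.2\cdot0.6\cdot0.14<0.6^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ext}}
Turn $x\in\cC_n$ into a mass tree by putting mass $1/n$ on each pendant edge. With probability at least $1-k^2/n$, the $k$ sampled points fall on distinct edges, and on this event the shape has law $d_k(x)$. Proposition~\ref{prop:ext} and \eqref{eq:six} therefore give, uniformly in $x$,
\begin{equation}\label{eq:finite}
\|d_k(x)\|^2\le8+o(1),\qquad\sigma(x)\le\tfrac9{35}+o(1),\qquad\|d_6(x)\|^2\le8-\tfrac85\sigma(x)+o(1).
\end{equation}
Caterpillars give the value $8$ exactly, which completes the proof. \qed

\section{Analysis of the mixing times}\label{s:analysis}

\subsection{Proof of Theorem~\ref{thm:weights}}
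We use two standard facts about reversible chains. The first is $\tmix\ge(\trel-1)\log2$ \cite[Theorem 12.5]{LP}. The second is $2\trel\le\tls\le2\tau_2$ \cite[Lemma 3.1 and Corollary 3.11]{DSC}. Here $\tau_2$ is the first time at which the continuous-time chain $e^{-t(I-P)}$ has worst-case $L^2$ distance at most $1/e$. As $1\le\tmix\le t_\infty(1/4)$, it suffices to bound $t_\infty(1/4)$ and $\tau_2$ from above, and $\trel$ from below.

\paragraph*{Upper bounds.} By \eqref{eq:psd} and \eqref{eq:dual}, $\mathrm d_\infty(t)$ is at most the right side of \eqref{eq:UI} with $M=4$. This is at most $1/4$ once $t/H$ exceeds an absolute constant.

In continuous time the number $N$ of steps is Poisson with mean $t$, and $\bbE e^{-\beta N}\le e^{-\beta t/2}$ for $0\le\beta\le1$. Only the terms $k\le n$ are needed in \eqref{eq:UI}, and they satisfy $k^2/(64H)\le1$. So the same bound holds with $t/2$ in place of $t$, and $\tau_2=O(H)$.

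\paragraph*{Lower bound.} We have $\cE(f)=\sum_ir_i\|(I-\Pi_i)f\|_2^2$. A function of $x|_{[4]}$ thus satisfies $\cE(f)\le4r_4\Var(f)$, so $\trel\ge1/(4r_4)$.

For a $6$-subset $S$, let $\psi_S(x)=1-7\cdot\one\{x|_S\text{ is a snowflake}\}$. Exactly one of the seven edges of a five-leaf cladogram yields a snowflake upon grafting. So $\psi_S$ has mean zero and $\|\psi_S\|_2^2=6$. For the same reason, the death terms cancel when Lemma~\ref{lem:step} is applied to $\psi_S$:
\[
\Pi_i\psi_S=\frac2{2n-5}\sum_{j\notin S}\psi_{(S\setminus\{i\})\cup\{j\}}\qquad(i\in S).
\]
Let $\gamma_\ell=\bbE[\psi_S\psi_{S'}]$ when $|S\setminus S'|=\ell$. We may compute it on the $6+\ell$ labels of $S\cup S'$. For $i\in S\setminus S'$ we have $\Pi_i\psi_{S'}=\psi_{S'}$, so the last display gives $\gamma_\ell=\frac{2\ell}{2\ell+7}\gamma_{\ell-1}$. Hence
\begin{equation}\label{eq:cov}
\bbE[\psi_S\psi_{S'}]\ge\gamma_6>0\qquad\text{for all }S,S'.
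\end{equation}

Put $z_i=\min(1/r_i,1/r_6)$ and $\zeta=\sum_iz_i$. Let $z_S=\prod_{i\in S}z_i$ and $F=\sum_Sz_S\psi_S$. Every $z_i$ is at most $\zeta/6$, so $6!\sum_Sz_S\ge\prod_{j=0}^5(\zeta-j\zeta/6)$. By \eqref{eq:cov}, it follows that $\Var(F)\ge\gamma_6(\zeta/6)^{12}$.

On the other hand, $\|(I-\Pi_i)F\|_2\le\sqrt6\sum_{S\ni i}z_S\le\sqrt6\,z_i\zeta^5$. Since $r_iz_i\le1$, we get $\cE(F)\le6\zeta^{11}$. Thus $\trel\ge6^{-13}\gamma_6\zeta$. Finally $H\le\zeta+2/r_4$, so the two lower bounds together give $\trel\ge H/C$. \qed

\subsection{The limit of the transition density}
From now on $r_i=1/n$. Then $(K_t)$ is a Markov chain, which moves from $k\ge4$ to $k-1$ with probability $\lambda_k/\lambda_n$.

Let $(Z_c)_{c>0}$ be the death process that starts from infinity, jumps from $k$ to $k-1$ at rate $\lambda_k$, and is absorbed at $3$. It is well defined because $\sum1/\lambda_k<\infty$. The geometric holding times of $(K_t)$, divided by $n^2$, converge to the exponential holding times of $Z$, and their means are at most $1/\lambda_k$. Therefore $K_{t_n}$ converges in law to $Z_c$ whenever $t_n/n^2\to c$.

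For $k\ge4$ we have Tavar\'e's formula \cite{Tav}, here with a negative mutation parameter:
\begin{equation}\label{eq:tav}
\bbP(Z_c=k)=\sum_{j\ge k}\alpha_{j,k}e^{-\lambda_jc},\qquad|\alpha_{j,k}|\le2j\cdot9^j .
\end{equation}
To check it, start the process from a finite level $N$ and expand in partial fractions, using $\lambda_i-\lambda_j=(i-j)(i+j-\frac52)$. This gives the same sum over $j\le N$, with the $j$th term multiplied by
\[
\frac{N!\,\Gamma(N-\frac32)}{(N-j)!\,\Gamma(N+j-\frac32)} .
\]
That factor lies in $[0,1]$ and tends to $1$. The bound on $\alpha_{j,k}$ follows by comparison with the multinomial coefficient $\binom{j+k}{k,\,k,\,j-k}\le9^j$, and dominated convergence applies.

For $3\le k\le n$, define
\[
L_k(x,y)=\frac{(2k-5)!!}{k!}\,\langle d_k(x),d_k(y)\rangle .
\]
Then $0\le L_k\le(2k-5)!!$, and $L_k=1$ for $k\le5$.

\begin{lemma}\label{lem:llt}
If $t_n/n^2\to c>0$, then uniformly in $x,y\in\cC_n$,
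\[
h_{t_n}(x,y)-1=\sum_{k=6}^n\bbP(Z_c=k)\big(L_k(x,y)-1\big)+o(1).
\]
\end{lemma}
\begin{proof}
Let $t'=t_n-\lfloor n^{3/2}\rfloor$. By \eqref{eq:UI}, the event $K_{t'}\ge M$ contributes to \eqref{eq:dual} an amount that tends to $0$ as $M\to\infty$, uniformly for large $n$. By Fatou's lemma, the same holds for the tail of the series. The event $K_{t'}=3$ contributes exactly its probability. So it suffices to condition on $K_{t'}=k$ for a fixed $k\ge4$, and to show that the expectation in \eqref{eq:dual} becomes $L_k(x,y)+o(1)$.

By symmetry, $B_{t'}$ is then a uniform $k$-subset. After time $t'$, compare the tokens with an idealized system with no deaths and no exclusion. In that system, at each step each token is the selected one with probability $1/n$, and the selected token moves to a uniform site of $[n]$.

The two systems can be coupled so that they separate with probability at most $(k/n)^2$ per step. Thus they agree until time $t_n$ with probability $1-o(1)$. In the idealized system every token is selected with probability $1-o(1)$, and on this event the final positions are independent and uniform. Hence $\varphi_{t_n}$ is within $o(1)$ in total variation of a uniform injection defined on a uniform $k$-subset.

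Given the domain $B$ and the image $A$, such an injection is a uniform bijection. It carries $x|_B$ to $y|_A$ with probability $|\Aut s|/k!$ if both have shape $s$, and with probability $0$ if their shapes differ. Averaging over $A$ and $B$ gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By \eqref{eq:tav} and absolute convergence,
\[
\Phi(c)=\sum_{k\ge6}\bbP(Z_c=k)(\omega_k-1).
\]
We have $\omega_5=1$, and $\omega_k$ increases to infinity for $k\ge5$. Also $Z_c$ is nonincreasing in $c$ and tends to infinity as $c\to0$. So $\Phi$ is nonincreasing, with limits $\infty$ at $0$ and $0$ at $\infty$. It is analytic by \eqref{eq:Phi}, and therefore a strictly decreasing bijection.

Note that $L_k(x,x)=\omega_k\|d_k(x)\|^2/8$. Lemma~\ref{lem:llt}, \eqref{eq:finite} and dominated convergence give, uniformly in $x$,
\begin{equation}\label{eq:upper}
h_{t_n}(x,x)-1\le\Phi(c)-\tfrac15\,\omega_6\,\bbP(Z_c=6)\,\sigma(x)+o(1).
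\end{equation}
A shape that is not a caterpillar has three cherries, and so it contains a snowflake. Hence
\begin{equation}\label{eq:cat}
d_k(x)(\text{caterpillar})\ge1-\tbinom k6\sigma(x).
\end{equation}
If $\sigma(x_n)\to0$, it follows that $\|d_k(x_n)\|^2\to8$ for every $k\ge4$, and thus $h_{t_n}(x_n,x_n)-1\to\Phi(c)$. With \eqref{eq:psd} and \eqref{eq:upper}, this proves that $\mathrm d_\infty(t_n)\to\Phi(c)$ and that such trees attain the limit. The asymptotics of $t_\infty(\varepsilon)$ follow because $\mathrm d_\infty$ is nonincreasing.

Conversely, suppose that $\max_y|h_{t_n}(x_n,y)-1|\to\Phi(c)$. Positive semidefiniteness gives
\[
|h_t(x,y)-1|^2\le\big(h_t(x,x)-1\big)\,\mathrm d_\infty(t).
\]
So $h_{t_n}(x_n,x_n)-1\to\Phi(c)$, and \eqref{eq:upper} forces $\sigma(x_n)\to0$. \qed

\subsection{The worst starting tree in total variation}
\begin{proposition}\label{prop:TV}
There is a constant $c_0$ such that, if $t_n/n^2\to c\in[c_0,\infty)$ and $x_\star\in\cC_n$ is a caterpillar, then
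\[
\mathrm d_{\mathrm{TV}}(t_n)=\tfrac12\|h_{t_n}(x_\star,\cdot)-1\|_1+o(1).
\]
\end{proposition}
\begin{proof}
Let $G_x(y)$ be the sum in Lemma~\ref{lem:llt}, and write $\sigma=\sigma(x)$. Each $L_k(x,\cdot)$ is a mixture, with weights $d_k(x)$, of probability densities that do not depend on $x$. So \eqref{eq:cat} gives $\|L_k(x,\cdot)-L_k(x_\star,\cdot)\|_1\le2\binom k6\sigma$. A direct computation gives
\[
L_6(x,y)-1=\tfrac16(1-7\sigma)\big(1-7\sigma(y)\big).
\]
The term $k=6$ therefore cancels in $G_x-(1-7\sigma)G_{x_\star}$. By \eqref{eq:tav}, for $c\ge1$,
\[
\|G_x-(1-7\sigma)G_{x_\star}\|_1\le\sigma\sum_{k\ge7}\bbP(Z_c=k)\Big(2\tbinom k6+14\Big)\le C\sigma e^{-\lambda_7c}.
\]

The function $1-7\sigma(\cdot)$ is the average of the $\psi_S$, and it is bounded by $6$ in absolute value. By \eqref{eq:cov}, its $L^1$ norm is at least $\gamma_6/6$. Hence $\|G_{x_\star}\|_1\ge e^{-\lambda_6c}/C'$ for all large $c$, where $C'$ is an absolute constant.

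Finally, \eqref{eq:finite} gives $|1-7\sigma|\le1-\frac79\sigma+o(1)$. Since $\lambda_7>\lambda_6$, for large $c$ we obtain $\|G_x\|_1\le\|G_{x_\star}\|_1+o(1)$, uniformly in $x$.
\end{proof}

{\footnotesize
\begin{thebibliography}{FPRW23}
\bibitem[Ald00]{Ald} D. Aldous. Mixing time for a Markov chain on cladograms. \emph{Combin. Probab. Comput.} 9 (2000).
\bibitem[CSW17]{CSW} \'E. Czabarka, L. A. Sz\'ekely and S. Wagner. Inducibility in binary trees and crossings in random tanglegrams. \emph{SIAM J. Discrete Math.} 31 (2017).
\bibitem[DSC96]{DSC} P. Diaconis and L. Saloff-Coste. Logarithmic Sobolev inequalities for finite Markov chains. \emph{Ann. Appl. Probab.} 6 (1996).
\bibitem[EG93]{EG} S. N. Ethier and R. C. Griffiths. The transition function of a Fleming--Viot process. \emph{Ann. Probab.} 21 (1993).
\bibitem[FPRW20]{FPRW20} N. Forman, S. Pal, D. Rizzolo and M. Winkel. Projections of the Aldous chain on binary trees: intertwining and consistency. \emph{Random Structures Algorithms} 57 (2020).
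\bibitem[FPRW23]{FPRW23} N. Forman, S. Pal, D. Rizzolo and M. Winkel. The Aldous diffusion: a stationary evolution of the Brownian CRT. arXiv:2305.17269.
\bibitem[FRL25]{FRL} V. F\'eray and K. Rivera-L\'opez. Up-down chains and scaling limits: application to permuton- and graphon-valued diffusions. arXiv:2512.20338.
\bibitem[FSWX11]{FSWX} S. Feng, W. Sun, F.-Y. Wang and F. Xu. Functional inequalities for the two-parameter extension of the infinitely-many-neutral-alleles diffusion. \emph{J. Funct. Anal.} 260 (2011).
\bibitem[FT26]{FT} V. F\'eray and L. Teyssier. The Aldous chain on cladograms mixes in order $n^2$ steps. arXiv:2609.16955.
\bibitem[Ful09]{Ful} J. Fulman. Commutation relations and Markov chains. \emph{Probab. Theory Related Fields} 144 (2009).
\bibitem[GRSZ21]{GRSZ} R. C. Griffiths, M. Ruggiero, D. Span\`o and Y. Zhou. Dual process in the two-parameter Poisson--Dirichlet diffusion. arXiv:2102.08520.
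\bibitem[LMW20]{LMW} W. L\"ohr, L. Mytnik and A. Winter. The Aldous chain on cladograms in the diffusion limit. \emph{Ann. Probab.} 48 (2020).
\bibitem[LP17]{LP} D. A. Levin and Y. Peres. \emph{Markov Chains and Mixing Times}, second edition. American Mathematical Society, 2017.
\bibitem[Sch02]{Sch} J. Schweinsberg. An $O(n^2)$ bound for the relaxation time of a Markov chain on cladograms. \emph{Random Structures Algorithms} 20 (2002).
\bibitem[Tav84]{Tav} S. Tavar\'e. Line-of-descent and genealogical processes, and their applications in population genetics models. \emph{Theoret. Population Biol.} 26 (1984).
\end{thebibliography}}

\end{document}
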